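# Universal enveloping Rota–Baxter algebras: free products, freeness, and the scope of the PBW theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubarev and Kolesnikov computed an associated graded algebra of the universal enveloping Rota–Baxter algebra $U_\lambda(L)$ of a Lie algebra $L$. We describe the Lie algebra $U_\lambda(L)$ itself. For $L\neq0$, it is the free product of $L$ and a free Lie algebra if and only if the weight $\lambda$ is nonzero or the field has characteristic zero. We also strengthen their theorem to an isomorphism of algebras with operator. Under the same condition on the weight and the field, we determine exactly the varieties in which it holds.

## 1. Introduction

Let $k$ be a field and $\lambda\in k$. A Rota–Baxter operator of weight $\lambda$ on a Lie algebra is a linear map $R$ satisfying
$$[Rx,Ry]=R\big([Rx,y]+[x,Ry]+\lambda[x,y]\big).$$
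Let $U_\lambda$ be the left adjoint of the functor that forgets $R$. Let $U_{RA}$ be the corresponding left adjoint for the identity $[Rx,Ry]=0$. We write $A^0$ for the space $A$ with zero operations, and $*$ for the free product.

### 1.1. Known results

Gubarev and Kolesnikov [GK] proved the following analogue of the Poincaré–Birkhoff–Witt (PBW) theorem. Filter $U_\lambda(L)$ by giving degree one to the elements of $L$ and to all values of $R$. Then
$$\operatorname{gr}U_\lambda(L)\cong U_{RA}(L^0)\quad\text{as Lie algebras.}\tag{1}$$
(The arXiv version has $U_{RA}(L)$ on the right, but $L$ becomes abelian in this associated graded algebra.) They noted the same statement for associative and for commutative algebras; see also [EG, GuK].

Linear bases of free Rota–Baxter Lie algebras were also found in [G1, QC], and other operator identities are treated in [ZGG]. Gubarev obtained PBW theorems for Rota–Baxter envelopes of pre-Lie and post-Lie algebras [G2], and a basis of the free Poisson Rota–Baxter algebra [G3]. Chen, Wang and Zhou [CWZ] constructed the minimal model of the Rota–Baxter Lie operad in characteristic zero. General frameworks for PBW theorems are given in [MS, DT, K].

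The closest freeness results I know are Chapoton's theorem that free pre-Lie algebras are free Lie algebras in characteristic zero [C], and the structure theorems for commutative Rota–Baxter algebras in [GX]. To my knowledge, neither the isomorphism type of $U_\lambda(L)$ nor the class of varieties satisfying the PBW theorem (1) had been determined.

### 1.2. The main theorem

**Theorem A.** *Let $L\ne0$ be a Lie algebra over any field $k$, and put $U=U_\lambda(L)$. Then $U=L*R(U)$, and the following dichotomy holds.*

1. *If $\lambda\neq0$ or $\operatorname{char}k=0$, then $R(U)$ is a free Lie algebra of rank $\max(\aleph_0,\dim L)$.*
2. *If $\lambda=0$ and $\operatorname{char}k>0$, then $R(U)$ and $U$ have infinite homological dimension, and $U$ is not the free product of its subalgebra $L$ and a free Lie algebra.*

**Corollary.** *The free Rota–Baxter Lie algebra of weight $\lambda$ on a nonempty set is free as a Lie algebra if and only if $\lambda\ne0$ or $\operatorname{char}k=0$. Under this condition, for every Lie algebra $L$ and every $U_\lambda(L)$-module $N$,*
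$$H_n(U_\lambda(L),N)\cong H_n(L,N)\qquad(n\ge2).$$

The associated graded algebra in (1) cannot detect this. It is independent of $\lambda$, and for $L\neq0$ it always contains an infinite-dimensional abelian subalgebra.

### 1.3. Arbitrary varieties

A *variety* $\mathcal V$ will mean a variety of $k$-algebras with multilinear operations of arities $\ge2$. We require that it contain all algebras with zero operations and be closed under tensoring with unital commutative associative algebras. This covers all varieties defined by multilinear identities of degree $\geq 2$, and Lie algebras in every characteristic.

Let $R$ be a linear operator on $C\in\mathcal V$. For each basic operation $\mu$, define $\mu_R$ by the following equality in $C\otimes k[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$:
$$\mu(Rx_1+\varepsilon x_1,\dots,Rx_n+\varepsilon x_n)=\mu(Rx_1,\dots,Rx_n)+\varepsilon\,\mu_R(x_1,\dots,x_n).$$
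Let $C_R$ be the space $C$ with the operations $\mu_R$. As usual, $R$ is a *Rota–Baxter operator* if $R:C_R\to C$ is a homomorphism. In that case $x\mapsto Rx+\varepsilon x$ is an embedding of $C_R$, so $C_R\in\mathcal V$. Substituting $\varepsilon=\lambda$ shows that $R+\lambda:C_R\to C$ is also a homomorphism.

We call $R$ an *RA operator* if $R:C^0\to C$ is a homomorphism. The envelopes $U_\lambda(A)$ and $U_{RA}(A)$ are defined as before.

**Theorem B.** *Let $A$ belong to any variety. For $U=U_\lambda(A)$, the canonical map $A\to U$ and the operator $R$ induce an isomorphism $A*U_R\to U$. For $U=U_{RA}(A)$, they induce an isomorphism $A*U^0\to U$. In both cases $R$ is injective and $U=A*R(U)$.*

The RA case is implicit in the direct limit construction of [GK, §2].

A *monomial* is a formal expression built from letters by the basic operations. A *term* may also involve $R$. A weight function on monomials or terms defines a filtration, in which $F_\alpha$ is spanned by the values of the expressions of weight $\le\alpha$. We use three weights.

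* On $A*B$, count all letters. This gives a canonical surjection
$$\theta_{A,B}:A^0*B^0\to\operatorname{gr}(A*B).$$
* On an envelope of $A$, let $\ell$ count the letters from $A$.
* On an envelope of $A$, define a weight $w$ with values in $\mathbb N[q]$ by
$$w(a)=0,\qquad w(\mu(u_1,\dots,u_n))=\sum_i w(u_i),\qquad w(Ru)=1+q\,w(u).$$
Order polynomials $\sum c_iq^i$ first by their value at $1$, and then lexicographically by $(c_0,c_1,\dots)$.

We say that $\mathcal V$ *has property* (P) if $\theta_{A,B}$ is bijective for all $A,B\in\mathcal V$. This condition does not involve operators.

**Theorem C.** *Suppose $\mathcal V$ has* (P). *Let $A\in\mathcal V$ and $U=U_\lambda(A)$. Then:*

1. *The canonical map $\pi_A:U_{RA}(A)\to\operatorname{gr}^wU$ is an isomorphism of algebras with operator.*
2. *The map $\theta_{A,R(U)}:A^0*R(U)^0\to\operatorname{gr}U$ is bijective, and $\operatorname{gr}U\cong U_{RA}(A^0)$ as algebras.*
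3. *The canonical map $U_\lambda(A^0)\to\operatorname{gr}^\ell U$ is an isomorphism of Rota–Baxter algebras.*

*Conversely, assume that $\lambda\ne0$ or $\operatorname{char}k=0$. If $\pi_A$ is bijective for all $A$, or if $\theta_{A,R(U_\lambda(A))}$ is bijective for all $A$, then $\mathcal V$ has* (P).

For Lie algebras, part 2 is (1). Part 1 retains both the operator and the multiplication of $A$. We make no claim about the converse when $\lambda=0$ in positive characteristic.

Section 5 gives a numerical test for (P) in characteristic zero. It shows that Theorem C holds for pre-Lie algebras, while parts 1 and 2 fail for Leibniz and Poisson algebras.

## 2. Proof of Theorem B

The argument is modelled on Lambek's lemma on initial algebras [La].

For an algebra $C$ with an operator, write $C^\flat=C_R$ in the Rota–Baxter case and $C^\flat=C^0$ in the RA case. The operator identity says that $R:C^\flat\to C$ is a homomorphism. Any homomorphism commuting with the operators preserves the $\flat$-operations.

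Let $U$ be the envelope. Put $W=A*U^\flat$, with canonical map $j:U^\flat\to W$. Let $\varphi:W\to U$ extend $A\to U$ and satisfy $\varphi j=R$. Define a linear operator on $W$ by $R_W=j\varphi$.

We have $\varphi R_W=R\varphi$, so $\varphi:W^\flat\to U^\flat$ preserves the operations. Hence so does $R_W=j\varphi:W^\flat\to W$. Thus $(W,R_W)$ satisfies the operator identity.

The universal property gives a homomorphism $\psi:U\to W$ that is compatible with the maps from $A$ and commutes with the operators. By uniqueness, $\varphi\psi=\mathrm{id}$. The endomorphism $\psi\varphi$ of $W$ fixes $A$, and
$$\psi\varphi j=\psi R=R_W\psi=j\varphi\psi=j.$$
So $\psi\varphi=\mathrm{id}$. Finally, $j$ is injective, because it has a retraction that kills $A$. Hence $R=\varphi j$ is injective. ∎

## 3. Filtrations

We first justify the canonical maps used above.

The values of $w$ lie in the additive monoid $\Gamma$ of polynomials $\sum c_iq^i\in\mathbb N[q]$ such that $c_{i+1}>0$ implies $c_i>0$. Only finitely many elements of $\Gamma$ have a given value at $1$, so $\Gamma$ is well ordered. Addition and the map $\sigma(\alpha)=1+q\alpha$ are strictly monotone. For the other weights take $\Gamma=\mathbb N$.

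For a filtered algebra $E\in\mathcal V$, the algebra $\operatorname{gr}E=\bigoplus F_\alpha/F_{<\alpha}$ lies in $\mathcal V$. Indeed, it is a quotient of the subalgebra $\bigoplus F_\alpha t^\alpha$ of $E\otimes k[\Gamma]$.

The operator $R$ preserves the $\ell$-filtration. For the $w$-filtration it induces maps $\operatorname{gr}^w_\alpha\to\operatorname{gr}^w_{\sigma(\alpha)}$. Consider the identity
$$\mu(Ru_1,\dots,Ru_n)=R\mu_R(u_1,\dots,u_n)$$
for terms $u_i$. Each term on the right has at most as many occurrences of $R$ as the left side. Its weight has constant coefficient $1$, whereas on the left that coefficient is $n\ge2$. So the right side has smaller weight, and the induced operator on $\operatorname{gr}^wU_\lambda(A)$ is an RA operator.

The universal properties now give the surjections $\pi_A$ and $\theta_{A,B}$, as well as
$$U_\lambda(A^0)\to\operatorname{gr}^\ell U_\lambda(A),\qquad U_{RA}(A^0)\to\operatorname{gr}^\ell U_{RA}(A).$$
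We also need the surjection
$$\theta'_{A,B}:A*B^0\to\operatorname{gr}'(A*B)$$
obtained by counting only the letters from $B$.

The source $G$ of each of these maps is graded by the relevant weight. To see this, give $G\otimes k[\Gamma]$ the operator $R\otimes1$ in the case of $\ell$, and the operator $ut^\alpha\mapsto R(u)t^{\sigma(\alpha)}$ in the case of $w$. The universal property of $G$ yields a homomorphism $G\to G\otimes k[\Gamma]$ sending each expression $u$ of weight $\alpha$ to $ut^\alpha$. Hence the spans of expressions of different weights are independent.

**Lemma 1.** *Let $\pi:G\to\operatorname{gr}E$ be a graded surjection. Let $g_i\in G$ be homogeneous of weight $\alpha_i$, and let $e_i\in F_{\alpha_i}$ represent $\pi(g_i)$.*

(a) *If the $g_i$ span $G$, then the $e_i$ span $E$. If in addition the $e_i$ are linearly independent, then the $g_i$ form a basis and $\pi$ is bijective.*

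(b) *If $\pi$ is bijective and the $g_i$ are linearly independent, then so are the $e_i$.*

*Proof.* (a) By induction on $\alpha$, the $e_i$ with $\alpha_i\le\alpha$ span $F_\alpha$. Suppose $\sum_{\alpha_i=\alpha}c_i\pi(g_i)=0$. Then $\sum c_ie_i$ is a combination of the $e_j$ with $\alpha_j<\alpha$, and independence forces all $c_i=0$.

(b) Take the part of highest weight in a linear relation. ∎

**Lemma 2.** *Each of the following conditions implies* (P):

(a) *$\theta_{A,B}$ is bijective whenever $A$ and $B$ are free;*

(b) *$\theta'_{A,B}$ is bijective whenever $B$ is free.*

*Proof.* Let $A$ and $B$ be arbitrary. Let $T$ be the free algebra functor on vector spaces, and let $B_n=T^{n+1}B$, $n\ge-1$, be the standard augmented simplicial resolution. Define $A_n$ in the same way. In case (a) put
$$X_n=A_n*B_n,\qquad G_n=A_n^0*B_n^0.$$
In case (b) put $X_n=A*B_n$ and $G_n=A*B_n^0$.

Let $d$ be the alternating sum of the faces. The canonical maps form a surjection of complexes $G\to\operatorname{gr}X$, which by hypothesis is bijective for $n\ge0$. We use three facts.

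* *The complex $G$ is exact in each weight.* The resolutions have extra degeneracies that are linear maps. The complex $G$ is obtained by applying a functor of the underlying vector spaces, so it also has an extra degeneracy.
* *The sequence $X_1\to X_0\to X_{-1}$ is exact.* Free products commute with coequalizers, so $X_{-1}$ is the coequalizer of $d_0,d_1:X_1\to X_0$. These maps have a common section, so the image of $d_0-d_1$ is already an ideal.
* *We have $d(F_mX_0)=F_mX_{-1}$,* because letters can be lifted.

Let $y\in G_{-1}$ have weight $m$ and zero image in $\operatorname{gr}X_{-1}$. Write $y=dy_0$, and represent $y_0$ by $x_0\in F_mX_0$. Then $dx_0\in F_{m-1}X_{-1}$. After changing $x_0$ by an element of $F_{m-1}X_0$, we may assume $dx_0=0$.

Write $x_0=dx_1$ with $x_1\in F_sX_1$ and $s\ge m$ minimal. If $s>m$, the class of $x_1$ in $\operatorname{gr}_sX_1$ is a cycle, hence a boundary. Subtracting a boundary from $x_1$ then lowers $s$, a contradiction. So $s=m$, the element $y_0$ is a boundary, and $y=0$.

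This settles case (a). In case (b) it shows that all the maps $\theta'$ are bijective. By Lemma 1(b), a monomial basis of $A^0*B^0$ remains independent in $A^0*B$, and then in $A*B$. By Lemma 1(a), $\theta_{A,B}$ is bijective. ∎

## 4. Proof of Theorem C

Call a set $\mathfrak B$ of terms a *recursive basis* of $U_{RA}(A)$ if its values form a basis and each member is a monomial in letters $a\in A$ and $R(b)$, $b\in\mathfrak B$.

Such a set exists. The algebra $U_{RA}(A)$ is graded by the number of occurrences of $R$. Suppose a basis $\mathfrak B_{<n}$ has been chosen in degrees below $n$. The component of degree $n$ is spanned by monomials in $A$ and $R(\mathfrak B_{<n})$, and we choose a basis among them.

**The direct statements.** Assume (P). Let $\mathfrak B$ be a recursive basis of $U_{RA}(A^0)$. We prove by induction on $n\geq0$ that $\mathfrak B_{\le n}$ is linearly independent in $U=U_\lambda(A)$.

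Let $W$ be the vector space with basis $\mathfrak B_{<n}$. Regard the members of $\mathfrak B_{\le n}$ as monomials in $A$ and $W$, with the letter $b\in W$ standing for $R(b)$. They are independent in $A^0*W^0$, because their images in $U_{RA}(A^0)$ are.

By induction, $W$ embeds in $U$. A linear retraction $U\to W$ shows that $A^0*W^0\to A^0*U^0$ is injective. By (P) and Lemma 1(b), our monomials are independent in $A*U_R$, which is $U$ by Theorem B. This completes the induction.

Applying Lemma 1(a) to $U_{RA}(A^0)\to\operatorname{gr}^\ell U_{RA}(A)$ shows that $\mathfrak B$ spans $U_{RA}(A)$. Applying it to $\pi_A$ then shows that $\pi_A$ is bijective and that $\mathfrak B$ is a basis of $U$. This proves part 1.

The same argument for $A^0$ shows that $\mathfrak B$ is a basis of $U_\lambda(A^0)$. Lemma 1(a) now gives part 3.

For part 2, the map $\theta_{A,R(U)}$ is bijective by (P). The common basis $\mathfrak B$ identifies the vector spaces $U$ and $U_{RA}(A^0)$. Theorem B therefore gives
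$$\operatorname{gr}U\cong A^0*U^0\cong A^0*U_{RA}(A^0)^0\cong U_{RA}(A^0).$$

**The converse.** Assume $\lambda\ne0$ or $\operatorname{char}k=0$. Every free algebra $B$ has a Rota–Baxter operator $R_0$ with $B_{R_0}\cong B$:

* If $\lambda\ne0$, take $R_0=0$. Then $\mu_{R_0}=\lambda^{n-1}\mu$ for $n$-ary $\mu$, and multiplication by $\lambda$ is an isomorphism $B_{R_0}\to B$.
* If $\lambda=0$ and $\operatorname{char}k=0$, let $R_0$ be division by the degree. It is the inverse of a derivation, so it is a Rota–Baxter operator and an isomorphism $B_{R_0}\to B$.

Let $A$ be arbitrary and $B$ free. Put $A'=A\times B$ and $U'=U_\lambda(A')$. The projection $A'\to B$ extends to a Rota–Baxter homomorphism $U'\to(B,R_0)$. We obtain a surjection $U'_R\to B_{R_0}\cong B$, which splits because $B$ is free. Thus the pair $(A,B)$ is a retract of the pair $(A',U'_R)$.

If $\theta_{A',R(U')}$ is always bijective, naturality shows that $\theta_{A,B}$ is bijective. Lemma 2(a) gives (P).

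Suppose instead that $\pi_{A'}$ is always bijective. By Lemma 1, a recursive basis of $U_{RA}(A')$ is also a basis of $U'$. Use it to identify these two vector spaces. By Theorem B, the same monomials then form bases of $A'*(U')^0$ and of $A'*U'_R$. So $\theta'_{A',U'_R}$ is bijective by Lemma 1(a), and hence so is its retract $\theta'_{A,B}$. Lemma 2(b) gives (P). ∎

## 5. Varieties with and without property (P)

Write $\mathcal U\mathfrak a$ for the associative enveloping algebra of a Lie algebra $\mathfrak a$, and $\mathcal U^+\mathfrak a$ for its augmentation ideal. The following lemma is classical.

**Lemma 3.** *Associative, commutative associative, and Lie algebras have* (P) *over every field.*

*Proof.* An associative free product is the direct sum of the alternating tensor products of $A$ and $B$. A commutative one is $A\oplus B\oplus(A\otimes B)$. In both cases Lemma 1(a) applies.

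For Lie algebras, $\mathcal U(A*B)$ is the coproduct of the unital algebras $\mathcal UA$ and $\mathcal UB$. It has a basis consisting of $1$ and the alternating products of nonconstant PBW monomials. So $\mathcal U(A^0*B^0)\to\operatorname{gr}\mathcal U(A*B)$ is bijective, where the filtration counts letters from $A\cup B$. The restriction of this map to $A^0*B^0$ factors through $\theta_{A,B}$. Hence $\theta_{A,B}$ is injective. ∎

The rest of this section is not needed for Theorem A. Assume that $\operatorname{char}k=0$ and that there are finitely many basic operations. Let $p_n$ be the dimension of the multilinear part of the free algebra on $n$ generators. Let $d_{m,n}$ be the dimension of the multilinear part of $(k^m)^0*(k^n)^0$. Put
$$f(x)=\sum p_n\frac{x^n}{n!},\qquad \Phi(u,v)=\sum d_{m,n}\frac{u^mv^n}{m!\,n!}.$$

**Proposition 4.** *Property* (P) *holds if and only if $\Phi(f(x),f(y))=f(x+y)$.*

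*Proof.* Let $A$ and $B$ be free on sets $X$ and $Y$. The surjection $\theta_{A,B}$ preserves multidegrees in $X\sqcup Y$. The multilinear parts of its source and target have exponential generating series $\Phi(f(x),f(y))$ and $f(x+y)$, respectively. So the identity says that $\theta_{A,B}$ is bijective on all multilinear parts.

The map $\theta_{A,B}$ is natural in the spaces $kX$ and $kY$. In characteristic zero, polarization shows that it is bijective for all $X,Y$ exactly when it is bijective on multilinear parts. Now apply Lemma 2(a). ∎

**Proposition 5.** *In characteristic zero, pre-Lie algebras have* (P). *Leibniz algebras and Poisson algebras do not.*

*Proof.* For Leibniz and for Poisson algebras it is well known that $p_n=n!$. Property (P) would force
$$\Phi(u,v)=\frac{u+v+2uv}{1-uv},$$
and so $d_{3,1}=0$. Both varieties contain the Lie algebra with basis $h,e$ and bracket $[h,e]=e$, with zero associative product in the Poisson case. The substitution $a_i\mapsto h$, $b\mapsto e$ shows that $[a_1,[a_2,[a_3,b]]]\neq0$ in $(k^3)^0*k^0$. Thus $d_{3,1}\ne0$, and (P) fails.

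Pre-Lie algebras are defined by $x(yz)-y(xz)=[x,y]z$, where $[x,y]=xy-yx$. Adjoin a free generator $e$ to a pre-Lie algebra $C$. The part linear in $e$ is the free module of rank one over the multiplicative envelope $E(C)$. This unital associative algebra has generators $l_x,r_x$, linear in $x\in C$, and relations
$$[l_x,l_y]=l_{[x,y]},\qquad [l_x,r_z]=r_{xz}-r_zr_x.$$

Define derivations $\delta_x$ of the tensor algebra $\mathrm T(C)$ on the symbols $r_z$ by $\delta_xr_z=r_{xz}-r_zr_x$. Expanding gives
$$[\delta_x,\delta_y]r_z=r_{x(yz)-y(xz)}-r_zr_{[x,y]}=\delta_{[x,y]}r_z.$$
So $E(C)$ is the smash product of $\mathrm T(C)$ with $\mathcal U(C,[\,,])$. Filtering by the number of $l$'s gives the associated graded algebra $\mathrm T(C)\otimes S(C)$, where $S$ denotes the symmetric algebra.

It follows that $E(C)$ is a free right $E(A)$-module for each subalgebra $A\subset C$. Explicitly, extend a basis of $A$ to a basis of $C$. A module basis consists of the products $l_{c_1}\cdots l_{c_m}\rho$, where $c_1\le\dots\le c_m$ are basis elements outside $A$, and $\rho$ is a word in the $r$'s that is empty or ends in a letter outside $A$.

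Now take $C=A*B$, where $A$ and $B$ have zero products, and use multihomogeneous bases. Put $Q(u)=\exp(u)/(1-u)$. The multilinear series of $E(C)$ and $E(A)$ are $Q(\Phi)$ and $Q(u)$. The part of $(A\oplus ke)^0*B$ linear in $e$ is $E(C)\otimes_{E(A)}k$. Therefore
$$\partial_u\Phi=Q(\Phi)/Q(u),\qquad\Phi(0,v)=v.$$
The series $g(u)=u\exp(-u)$ satisfies $g'=1/Q$, so $g(\Phi)=g(u)+g(v)$.

Taking $C$ free instead gives $f'=Q(f)$, so $g(f(x))=x$. Hence $\Phi(f(x),f(y))=f(x+y)$, and Proposition 4 applies. ∎

## 6. Proof of Theorem A

In this section, graded Lie algebras are graded by positive integers, and operators preserve degrees. Their components may be infinite-dimensional. We write $H_n(\mathfrak a,N)=\operatorname{Tor}_n^{\mathcal U\mathfrak a}(k,N)$ and $H_n(\mathfrak a)=H_n(\mathfrak a,k)$. For a nonnegatively graded module $N$, the Chevalley–Eilenberg complex shows that $H_n(\mathfrak a,N)$ in degree $d$ depends only on $N$ in degrees $\le d$.

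For abelian $L$, the plan is to show that $R^n(U)$ is the free product of $R^{n+1}(U)$ and a free Lie algebra for each $n\geq1$. We then use $\bigcap_nR^n(U)=0$ to prove that $H_2(R(U))=0$.

### 6.1. Homological preliminaries

For a subalgebra $\mathfrak b\subset\mathfrak a$, put
$$M(\mathfrak a,\mathfrak b)=\mathcal U\mathfrak a\otimes_{\mathcal U\mathfrak b}k,\qquad \Omega(\mathfrak a,\mathfrak b)=\ker\big(M(\mathfrak a,\mathfrak b)\to k\big).$$
We use three standard facts about subalgebras $\mathfrak b,\mathfrak c,\mathfrak d$ of $\mathfrak a$.

**(F1)** If $\mathfrak d+\mathfrak b=\mathfrak a$, then $M(\mathfrak d,\mathfrak d\cap\mathfrak b)\to M(\mathfrak a,\mathfrak b)$ is an isomorphism of $\mathfrak d$-modules. The same holds for $\Omega$.

**(F2)** If $\mathfrak c\cap\mathfrak d=0$, then $\mathcal U\mathfrak a\otimes_{\mathcal U\mathfrak c}N$ is a free $\mathcal U\mathfrak d$-module for every $\mathfrak c$-module $N$.

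**(F3)** If $\mathfrak a=\mathfrak c*\mathfrak b$, then $\Omega(\mathfrak a,\mathfrak b)\cong\mathcal U\mathfrak a\otimes_{\mathcal U\mathfrak c}\mathcal U^+\mathfrak c$.

The first two follow from PBW bases adapted to the subalgebras. For (F3), the basis of alternating products gives $\mathcal U^+\mathfrak a=(\mathcal U\mathfrak a)\mathfrak c\oplus(\mathcal U\mathfrak a)\mathfrak b$. The first summand is the stated tensor product, because $\mathcal U\mathfrak a$ is free over $\mathcal U\mathfrak c$.

If $\mathfrak c$ is a free Lie algebra, then $\mathcal U^+\mathfrak c$ is a free $\mathcal U\mathfrak c$-module. So $\Omega(\mathfrak c*\mathfrak b,\mathfrak b)$ is a free module. Apply $\operatorname{Tor}(-,N)$ to the right-module version of $0\to\Omega\to M\to k\to0$. This gives
$$H_n(\mathfrak b,N)\cong H_n(\mathfrak c*\mathfrak b,N)\qquad(\mathfrak c\text{ free},\ n\ge2).\tag{2}$$

The next lemma uses Stallings' five-term sequence argument [St].

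**Lemma 6.** *Let $\mathfrak b\subset\mathfrak a$ be graded Lie algebras with $H_1(\mathfrak a,\Omega(\mathfrak a,\mathfrak b))=0$. Then $\mathfrak a=\mathfrak f*\mathfrak b$, where $\mathfrak f$ is free on homogeneous generators. In particular, if $H_2(\mathfrak a)=0$, then $\mathfrak a$ is free on homogeneous generators.*

*Proof.* By Shapiro's lemma, $H_n(\mathfrak a,M(\mathfrak a,\mathfrak b))=H_n(\mathfrak b)$. The long exact sequence shows that $H_2(\mathfrak b)\to H_2(\mathfrak a)$ is surjective and that $H_1(\mathfrak b)\to H_1(\mathfrak a)$ is injective.

Lift a homogeneous basis of the cokernel of the latter map to a homogeneous set $Y\subset\mathfrak a$. Put $\tilde{\mathfrak a}=\operatorname{Lie}\langle Y\rangle*\mathfrak b$. The graded map $\tilde{\mathfrak a}\to\mathfrak a$ is bijective on $H_1$, so it is surjective. It is also surjective on $H_2$. If $I$ is its kernel, the exact sequence
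$$H_2(\tilde{\mathfrak a})\to H_2(\mathfrak a)\to I/[\tilde{\mathfrak a},I]\to H_1(\tilde{\mathfrak a})\to H_1(\mathfrak a)$$
gives $I=[\tilde{\mathfrak a},I]$. Considering the lowest degree of $I$ shows that $I=0$.

For the last assertion, take $\mathfrak b=0$ and use $H_1(\mathfrak a,\mathcal U^+\mathfrak a)\cong H_2(\mathfrak a)$. ∎

### 6.2. A module in weight zero

For a Rota–Baxter Lie algebra $(\mathfrak g,R)$, write $\mathfrak h=\mathfrak g_R$. Its bracket is
$$[x,y]_R=[Rx,y]+[x,Ry]+\lambda[x,y].$$
The subspace $R\mathfrak g$ is an $R$-stable subalgebra of $\mathfrak g$, so it is also a subalgebra of $\mathfrak h$.

For $J=0$, the following construction is that of Oudom and Guin [OG].

**Lemma 7.** *Let $\lambda=0$, let $J$ be $0$ or $R\mathfrak g$, and put $V=\mathfrak g/J$. For $x\in\mathfrak h$, let $\bar x$ be its class in $V$, and let $D_x$ be the derivation of $S(V)$ induced by $\operatorname{ad}(Rx)$. Then*
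$$x\cdot s=\bar xs+D_xs\tag{3}$$
*defines an $\mathfrak h$-module. There is an isomorphism $M(\mathfrak h,J)\cong S(V)$ that identifies $\Omega(\mathfrak h,J)$ with $S^+(V)=\bigoplus_{j\ge1}S^j(V)$.*

*Proof.* We have $[D_x,D_y]=D_{[x,y]_R}$ and $D_x\bar y-D_y\bar x=\overline{[x,y]_R}$. So (3) is a representation.

Since $J\cdot1=0$, we obtain a module map $M(\mathfrak h,J)\to S(V)$. It sends each PBW monomial in a basis of a complement of $J$ to the corresponding commutative monomial, plus terms of lower polynomial degree. Hence it is bijective. The last assertion follows because $\mathfrak h\cdot S(V)\subset S^+(V)$, and both $\Omega(\mathfrak h,J)$ and $S^+(V)$ have codimension one. ∎

### 6.3. Splitting off a free factor

**Proposition 8.** *Assume $\lambda\neq0$ or $\operatorname{char}k=0$. Let $(\mathfrak g,R)$ be a graded Rota–Baxter Lie algebra in which $R$ and $R+\lambda$ are injective. Suppose $\mathfrak g=\mathfrak c*R\mathfrak g$, where the graded subalgebra $\mathfrak c$ either is free or satisfies $\mathfrak c\cap(R+\lambda)\mathfrak g=0$. Then*
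$$R\mathfrak g=\mathfrak f*R^2\mathfrak g,$$
*where $\mathfrak f$ is free on homogeneous generators.*

*Proof.* Let $\mathfrak h'$ denote $R\mathfrak g$ regarded as a subalgebra of $\mathfrak h=\mathfrak g_R$. The map $R$ is an isomorphism of pairs $(\mathfrak h,\mathfrak h')\to(R\mathfrak g,R^2\mathfrak g)$. By Lemma 6, it suffices to prove
$$H_1(\mathfrak h,\Omega(\mathfrak h,\mathfrak h'))=0.\tag{4}$$

Put $\mathfrak d=(R+\lambda)\mathfrak g$, a subalgebra of $\mathfrak g$. The map $R+\lambda:\mathfrak h\to\mathfrak d$ is an isomorphism. We claim that
$$\Omega(\mathfrak g,R\mathfrak g)\ \text{is a free }\mathcal U\mathfrak d\text{-module}.\tag{5}$$
If $\mathfrak c\cap\mathfrak d=0$, this follows from (F2) and (F3). If $\mathfrak c$ is free, the module is free over $\mathcal U\mathfrak g$, and therefore over $\mathcal U\mathfrak d$.

*Case $\lambda\ne0$.* The identity $\lambda x=(R+\lambda)x-Rx$ shows that $\mathfrak d+R\mathfrak g=\mathfrak g$. It also shows that $(R+\lambda)x\in R\mathfrak g$ if and only if $x\in R\mathfrak g$. So $R+\lambda$ identifies the pair $(\mathfrak h,\mathfrak h')$ with $(\mathfrak d,\mathfrak d\cap R\mathfrak g)$. By (F1) and (5), $\Omega(\mathfrak h,\mathfrak h')$ is a free $\mathcal U\mathfrak h$-module. This proves (4).

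*Case $\lambda=0$, $\operatorname{char}k=0$.* Here $\mathfrak d=R\mathfrak g$. Let $I$ be the kernel of the retraction $\mathfrak g\to R\mathfrak g$ that kills $\mathfrak c$. Then $I\cong V=\mathfrak g/R\mathfrak g$ as $R\mathfrak g$-modules.

By (F1), the map $\mathcal UI\to M(\mathfrak g,R\mathfrak g)$ is bijective. It is equivariant for the adjoint action of $R\mathfrak g$ on $\mathcal UI$, since $bu\otimes1=[b,u]\otimes1$ for $b\in R\mathfrak g$. In characteristic zero, symmetrization $S(I)\to\mathcal UI$ is an equivariant bijection as well. Thus
$$\bigoplus_{j\ge1}S^j(V)\cong\Omega(\mathfrak g,R\mathfrak g),$$
where $R\mathfrak g$ acts on the left by derivations. By (5), each $S^j(V)$ with $j\geq1$ is a projective $\mathcal U\mathfrak h$-module for the action $x\mapsto D_x$.

By Lemma 7, $\Omega(\mathfrak h,\mathfrak h')$ is $S^+(V)$ with the action (3). Its submodules $S^{\ge j}(V)$ have these projective modules as successive quotients. Hence $H_1(\mathfrak h,S^+(V)/S^{\ge j}(V))=0$ for every $j$. The submodule $S^{\ge j}(V)$ lies in degrees $\ge j$ for the grading induced from $\mathfrak g$. Taking $j>d$ proves (4) in degree $d$, for every $d$. ∎

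### 6.4. Proof of Theorem A(1)

The decomposition $U=L*R(U)$ is Theorem B. Assume first that $L$ is abelian, and put $\mathfrak g=U_\lambda(L)$. This algebra is graded by $\ell$.

**Step 1: iterating Proposition 8.** The substitution $R\mapsto-\lambda-R$ is an involution on Rota–Baxter operators of weight $\lambda$. Indeed, it changes the sign of $[\,,]_R$, and $R+\lambda$ is a homomorphism from $\mathfrak g_R$. A homomorphism commutes with $R$ exactly when it commutes with $-\lambda-R$. So $(\mathfrak g,-\lambda-R)$ is also a universal envelope of $L$.

Apply Theorem B to both operators. It shows that $R$ and $R+\lambda$ are injective, that $\mathfrak g=L*R\mathfrak g$, and that $L\cap(R+\lambda)\mathfrak g=0$. Proposition 8 gives $R\mathfrak g=\mathfrak f_1*R^2\mathfrak g$ with $\mathfrak f_1$ free.

The proposition now applies to the Rota–Baxter subalgebra $R\mathfrak g$, with $\mathfrak c=\mathfrak f_1$. Repeating, we obtain free Lie algebras $\mathfrak f_i$ such that
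$$R\mathfrak g=\mathfrak f_1*\dots*\mathfrak f_{n-1}*R^n\mathfrak g\qquad(n\ge1).\tag{6}$$

**Step 2: $\bigcap_nR^n\mathfrak g=0$.** For $u\ne0$, let $\nu(u)\in\Gamma$ be the least $\alpha$ such that $u$ lies in the term $F_\alpha$ of the $w$-filtration. By Lemma 3 and Theorem C(1), $\operatorname{gr}^w\mathfrak g\cong U_{RA}(L)$ as algebras with operator. The operator of $U_{RA}(L)$ is injective by Theorem B. Therefore $\nu(Ru)=1+q\,\nu(u)$.

It follows that for $0\neq u\in R^n\mathfrak g$, the polynomial $\nu(u)$ has value at least $n$ at $q=1$. This proves the assertion.

**Step 3: $H_2(R\mathfrak g)=0$.** Put $\mathfrak a=R\mathfrak g$. A homogeneous class of degree $d$ in $H_2(\mathfrak a)$ comes from $H_2(K)_d$ for some subalgebra $K$ generated by finitely many homogeneous elements. It suffices to show that $H_2(K)_d=0$.

The space $K_{\le d}$ is finite-dimensional. By Step 2, we can choose $n\geq1$ such that $\mathfrak b=R^n\mathfrak g$ satisfies $\mathfrak b\cap K_{\le d}=0$. Shapiro's lemma, (2) and (6) give graded isomorphisms
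$$H_2(K)\cong H_2(\mathfrak a,M(\mathfrak a,K))\cong H_2(\mathfrak b,M(\mathfrak a,K)).$$

Choose a graded complement $W$ of $\mathfrak b+K$ in $\mathfrak a$, with an ordered homogeneous basis. Multiplication of ordered monomials defines a map of graded $\mathfrak b$-modules
$$\mathcal U\mathfrak b\otimes S(W)\to M(\mathfrak a,K),$$
whose source is free. In degrees $\le d$ we have $\mathfrak a=\mathfrak b\oplus W\oplus K$. By the PBW theorem, the map is bijective in these degrees. Hence $H_2(\mathfrak b,M(\mathfrak a,K))_d=0$, as required.

By Lemma 6, $\mathfrak g_R\cong R\mathfrak g$ is free on a homogeneous set $Y$.

**Step 4: the rank.** Put $\kappa=\max(\aleph_0,\dim L)$. Counting terms gives $|Y|\le\dim\mathfrak g\le\kappa$. The degree-one component of $\mathfrak g$ is $\sum_{n\ge0}R^nL$. This sum is direct, because $R$ is injective and $L\cap R\mathfrak g=0$. It has dimension $\kappa$ and is spanned by elements of $Y$. So $|Y|=\kappa$.

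**Step 5: arbitrary $L$.** The $\ell$-filtration of $U=U_\lambda(L)$ is preserved by $R$, so it is also a Lie algebra filtration of $U_R$. Lemma 3 and Theorem C(3) give
$$\operatorname{gr}^\ell(U_R)\cong U_\lambda(L^0)_R.$$
We have just shown that the right side is free on $\kappa$ homogeneous generators. Lift them to $U_R$. By Lemma 1, a basis of Lie monomials in the generators lifts to a basis of $U_R$. So the lifts freely generate $U_R\cong R(U)$. ∎

### 6.5. Proof of Theorem A(2)

Let $\lambda=0$ and $\operatorname{char}k=p>0$, and put $\mathfrak h=U_R$. Since $L\ne0$, Theorem B shows that $R$ is injective but not surjective. So $U$ is infinite-dimensional.

By Lemma 7 with $J=0$, the polynomial algebra $S=S(U)$ with the action (3) is a free $\mathcal U\mathfrak h$-module of rank one, and $\mathfrak h\cdot S=S^+$.

Fix $n\geq1$, and choose linearly independent $v_1,\dots,v_n\in U$. Every derivation of $S$ kills $v_i^p$. Hence multiplication by $v_i^p$ is an $\mathfrak h$-module endomorphism of $S$. The elements $v_1^p,\dots,v_n^p$ form a regular sequence, so their Koszul complex $S\otimes\Lambda^\bullet k^n$ is a free $\mathcal U\mathfrak h$-resolution of
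$$N=S/(v_1^p,\dots,v_n^p).$$

We have $k\otimes_{\mathcal U\mathfrak h}S=S/S^+$. All differentials therefore vanish after applying $k\otimes_{\mathcal U\mathfrak h}-$, and $H_n(\mathfrak h,N)\cong k$. As $n$ is arbitrary, $R(U)\cong\mathfrak h$ has infinite homological dimension. By Shapiro's lemma, so does $U$.

Finally, suppose $U=L*\mathfrak f$ with $\mathfrak f$ free. Factoring out the ideal generated by $L$ gives $\mathfrak f\cong R(U)$. This is impossible, because free Lie algebras have homological dimension at most one. ∎

**Proof of the Corollary.** The free Rota–Baxter Lie algebra on $X$ is $U_\lambda(\operatorname{Lie}\langle X\rangle)$. In case 1 of Theorem A, it is a free product of free Lie algebras, so it is free. In case 2 it has infinite homological dimension, so it is not free. The homology formula follows from Theorem A(1) and formula (2). ∎
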